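\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title[The Adams spectral sequence for $j$]
  {A short calculation of the Adams spectral sequence \\
   for the image-of-$J$ spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{55Q50, 55T15}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}

\begin{document}

\begin{abstract}
Bruner and Rognes expressed one component of the Adams $d_2$-differential
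for a homotopy fiber as a composite of connecting homomorphisms, and
deduced the $E_3$-term and all later differentials for the connective
image-of-$J$ spectrum~$j$ at the prime~$2$.  We give shorter proofs of
both theorems.  The first follows by lifting one homotopy class to a
pushout.  The second is proved without calculating the cohomology of~$j$,
its $E_2$-term, or the algebra $\Ext_{A(2)}(\bF_2,\bF_2)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime~$p$ and a homotopy cofiber sequence of spectra
\begin{equation} \label{eq:XYZ}
X \by{f} Y \by{g} Z \by{h} \Sigma X \,.
\end{equation}
Write $H^*$ for mod~$p$ cohomology, $A$ for the Steenrod algebra and
$\Ext(M)$ for $\Ext_A(M,\bF_p)$.  We call $s$ the filtration and $t-s$
the stem of the bidegree~$(s,t)$.  If $K$, $I$ and~$C$ are the kernel,
image and cokernel of $g^* \colon H^*(Z) \to H^*(Y)$, then the cohomology
sequence of~\eqref{eq:XYZ} breaks up into three extensions.  These place
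the three Adams $E_2$-terms in long exact sequences
\begin{gather}
\Ext^{s,t}(\Sigma^{-1}K) \by{q^*} E_2^{s,t}(X) \by{i^*} \Ext^{s,t}(C)
  \by{\delta_X} \Ext^{s+1,t}(\Sigma^{-1}K) \,, \label{eq:X} \\
\Ext^{s,t}(C) \by{\rho} E_2^{s,t}(Y) \by{a} \Ext^{s,t}(I)
  \by{\delta_Y} \Ext^{s+1,t}(C) \,, \label{eq:Y} \\
\Ext^{s,t}(I) \by{b} E_2^{s,t}(Z) \by{\kappa} \Ext^{s,t}(K)
  \by{\delta_Z} \Ext^{s+1,t}(I) \,. \label{eq:Z}
\end{gather}
The maps $f$, $g$ and~$h$ induce $\rho i^*$, $ba$ and (up to suspension)
$q^*\kappa$.  Put
$$
D = \delta_Y\delta_Z \colon \Ext^{s,t}(\Sigma^{-1}K) = \Ext^{s,t+1}(K)
  \longto \Ext^{s+2,t+1}(C) \,.
$$
For spectra whose homology is not bounded below and of finite type, all
$\Ext$ groups are to be read, as in~\cite{BR22}, as those of the
corresponding homology comodules.

\begin{theorem}[{\cite[Thm.~1.1]{BR22}}] \label{thm:d2}
The Adams differential $d_2$ for~$X$ satisfies $i^* d_2 q^* = \pm D$.
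\end{theorem}

Now take $p=2$ and complete all spectra at~$2$.  The connective
image-of-$J$ spectrum is defined by the sequence
\begin{equation} \label{eq:j}
j \by{f} ko \by{\psi} \Sigma^4 ksp \by{h} \Sigma j \,,
\end{equation}
where $\Sigma^4 ksp$ is the $3$-connected cover of~$ko$ and $\psi$
lifts $\psi^3-1$.  Davis~\cite{Dav75} calculated $H^*(j)$ and the
$E_2$-term for~$j$.  The differentials were found by Bruner and Rognes,
with the following outcome.

\begin{theorem}[{\cite[Thm.~1.2]{BR22}}] \label{thm:j}
The mod~$2$ Adams spectral sequence for~$j$ has
\begin{align*}
E_3(j) &\cong
  \bF_2[w_1]\{h_1, h_1^2, h_2, h_0h_2, h_0^2h_2, c_0, h_1c_0\}
  \oplus \bF_2[w_1^2]\{h_0^i h_3 \mid 0 \le i \le 3\} \\
&\quad\oplus \bF_2[w_1^4]\{h_0^i h_3 w_1 \mid 0 \le i \le 4\}
  \oplus \bF_2[h_0, w_1^4]\{1, h_3 w_1^3\} \,,
\end{align*}
where the $(s,t)$-bidegrees are $|h_n| = (1,2^n)$, $|c_0| = (3,11)$ and
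$|w_1| = (4,12)$.  For $r\ge3$ the nonzero differentials are
$$
d_r(h_0^i w_1^k) = h_0^{i+r+3} h_3 w_1^{k-1} \,,
$$
where $i\ge0$ and $k\ge1$ has $2$-adic valuation $\ord_2(k) = r-1$.
Consequently
\begin{align*}
E_\infty(j) &\cong \bF_2[h_0] \oplus
  \bF_2[w_1]\{h_1, h_1^2, h_2, h_0h_2, h_0^2h_2, c_0, h_1c_0\} \\
&\quad\oplus \bigoplus_{r\ge1}
  \bF_2[w_1^{2^r}]\{h_0^i h_3 w_1^{2^{r-1}-1} \mid 0 \le i \le r+2\} \,.
\end{align*}
\end{theorem}

\begin{remark} \label{rem:names}
These formulas list bases, whose elements are named in $\ker D$ and
$\cok D$; see Definition~\ref{def:names}.  A monomial containing~$h_3$
stands for the image under~$q^*$ of that element of $\ker D$.  Any other
monomial stands for the class of a $d_2$-cycle~$x$ such that $i^*x$
represents that element of $\cok D$.
\end{remark}

The purpose of this note is to simplify the proofs, chiefly that of
Theorem~\ref{thm:j}.  The argument in~\cite{BR22} passes through
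$E_2(j)$.  It uses the Shimada--Iwai calculation~\cite{SI67} of
$\Ext(C) = \Ext_{A(2)}(\bF_2,\bF_2)$, with its $13$ generators and $54$
relations, and a decomposition of this algebra into cyclic modules
\cite[Prop.~3.45]{BR21}.  It also uses presentations of $K$ and $H^*(j)$,
and a calculation of~$\delta_X$.  None of these is needed here.  The
kernel and cokernel of~$D$ are determined by $\psi_* = ba$ and two
subgroups, $\ker a$ and $\im b$, of the small $E_2$-terms for $ko$ and
$\Sigma^4 ksp$.  Connectivity gives lower bounds for these subgroups.  The
action of~$\psi$ on homotopy, together with the evenness of the
$Sq^1$-homology of~$C$, gives matching upper bounds.  The orders of the
groups $\pi_n(j)$ then force both $E_3(j)$ and the later differentials.
We obtain no description of $E_2(j)$ itself.

From~\cite{BR22} we keep the plan of bounding $E_3(j)$ by means of~$D$
and comparing with the abutment.  The observation that
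Theorem~\ref{thm:d2} can determine an $E_3$-term while the $E_2$-term
remains unknown is due to Bruner~\cite{Bru26}, who applied it to fibers of
maps between generalized Eilenberg--MacLane spectra.
Ph\'uc~\cite{Phu26} extended those calculations, and
Lemma~\ref{lem:cycles} below is a variant of the cancellation used in
these three papers.  Carrick and Davies~\cite{CD24} also avoid $H^*(j)$,
but do so by replacing the classical Adams spectral sequence with a
modified one.

We prove Theorem~\ref{thm:d2} in Section~\ref{sec:d2} and
Theorem~\ref{thm:j} in Section~\ref{sec:j}.  Neither proof depends on a
result of~\cite{BR22}.

\section{The $d_2$-differential in a homotopy cofiber sequence}
\label{sec:d2}

We work with cofibrant orthogonal spectra.  Let
$\dots \to S_1 \to S_0 \simeq S$ be a model for the canonical Adams tower
of the sphere in which all maps are cofibrations, so that
$S_s/S_{s+1} \simeq H\bF_p \wedge S_s$.  For a spectrum~$T$ put
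$T_s = S_s \wedge T$ and $\bar T_s = T_s/T_{s+1}$.  The Adams spectral
sequence for~$T$ arises from the exact sequences
$$
\pi_n(T_{s+1}) \by{\alpha} \pi_n(T_s) \by{\beta} \pi_n(\bar T_s)
  \by{\gamma} \pi_{n-1}(T_{s+1}) \,.
$$
Thus $E_1^{s,t}(T) = \pi_{t-s}(\bar T_s)$, $d_1 = \beta\gamma$, and
$d_2[\xi] = [\beta x]$ whenever $\gamma\xi = \alpha x$.

We may assume that $g \colon Y \to Z$ is a cofibration and that $h$ is
the projection to $W = Z/Y \simeq \Sigma X$.  The boundary homomorphism
$\partial \colon \pi_n(F \wedge W) \to \pi_{n-1}(F \wedge Y)$ is natural
in the spectrum~$F$, and corresponds to $\pm f$ under the suspension
isomorphism.

The pushout in the next proof is the one in May's axiom (TC3)
\cite{May01}, and the lemma is of the same kind as
\cite[Lem.~9.3.2]{AM17} and \cite[Prop.~2.3]{BR22}.  Since it produces
$x$ and~$y$ from a single choice, no indeterminacy has to be tracked
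afterwards.

\begin{lemma} \label{lem:lift}
If $z \in \pi_{n+1}(\bar Z_s)$ satisfies $d_1(hz) = 0$, then there are
$y \in \pi_n(\bar Y_{s+1})$ and $x \in \pi_n(W_{s+2})$ with
$$
gy = d_1 z \,, \qquad \alpha x = \gamma(hz) \,, \qquad
\partial x = -\gamma y \,.
$$
\end{lemma}

\begin{proof}
Let $P = Y_{s+1} \cup_{Y_{s+2}} Z_{s+2} \subset Z_{s+1}$.  Then
$$
Z_{s+1}/P = \bar W_{s+1}
\qquad\text{and}\qquad
P/Y_{s+2} = \bar Y_{s+1} \vee W_{s+2} \,.
$$
The image of $\gamma z \in \pi_n(Z_{s+1})$ in $\pi_n(\bar W_{s+1})$ is
$d_1(hz) = 0$, so $\gamma z$ lifts to $\pi_n(P)$.  Let $(y,x)$ be the
image of a lift in $\pi_n(P/Y_{s+2})$.  Collapsing $Z_{s+2}$ in the
inclusion $P \subset Z_{s+1}$ gives $gy = \beta\gamma z = d_1z$.
Collapsing $Y_{s+1}$ instead gives $\alpha x = h\gamma z = \gamma(hz)$.
Finally, the boundary homomorphism of the pair $(P, Y_{s+2})$ takes
$(y,x)$ to $\gamma y + \partial x$, and this is zero because $(y,x)$
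comes from~$\pi_n(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d2}]
The complex $(E_1(T), d_1)$ is naturally the normalized cobar complex of
$H_*(T)$, and the cobar complex is an exact functor of the comodule.  The
images of $f$, $g$ and~$h$ on $E_1$-terms therefore have cohomology
$\Ext(C)$, $\Ext(I)$ and $\Ext(K)$.  In these terms $q^*$ is induced by
$\im h \subset E_1(W)$, $i^*$ is induced by
$\pm\partial \colon E_1(W) \to \im f$, and $\delta_Y$ and $\delta_Z$ are
the connecting homomorphisms of
$$
0 \to \im f \to E_1(Y) \to \im g \to 0
\quad\text{and}\quad
0 \to \im g \to E_1(Z) \to \im h \to 0 \,.
$$
Given a cocycle $hz \in \im h$, choose $x$ and~$y$ by
Lemma~\ref{lem:lift}.  Its first formula gives $\delta_Z[hz] = [gy]$, so
that $D[hz] = [d_1y]$.  The second gives $d_2q^*[hz] = [\beta x]$.  By the
third, $\partial\beta x = \beta\partial x = -d_1y$, and hence
$i^*[\beta x] = \pm[d_1y]$.
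\end{proof}

\begin{remark}
If $E$ is a homotopy commutative ring spectrum with $E_*E$ flat
over~$E_*$, then the $E$-based $E_1$-term is again an exact functor of the
comodule $E_*(T)$.  Hence the proof also covers the generalization
in~\cite[Rem.~2.2]{BR22}.
\end{remark}

\begin{lemma} \label{lem:cycles}
Every $d_2$-cycle $x \in E_2(X)$ with $i^*x \in \im D$ can be written as
$$
x = d_2q^*y + q^*y' \qquad\text{with $y' \in \ker D$.}
$$
Hence $\dim E_3(X) \le \dim\ker D + \dim\cok D$ in each bidegree.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:d2} we have $i^*x = i^*d_2q^*y$ for some~$y$, so
$x - d_2q^*y = q^*y'$ for some~$y'$, by~\eqref{eq:X}.  This difference is
a cycle, so $Dy' = \pm i^*d_2q^*y' = 0$.  The inequality follows because
the cycles considered form a subspace of codimension at most $\dim\cok D$
in the space of all cycles.
\end{proof}

\section{The image-of-$J$ spectrum}
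\label{sec:j}

From here on the cofiber sequence is~\eqref{eq:j}.  As usual $A(n)$ is the
subalgebra of~$A$ generated by the $Sq^{2^m}$ with $m \le n$.  We take the
following classical facts as our starting point.

\begin{proposition}[{\cite{Ada62}, \cite{Sto63}, \cite[\S2.6]{BR21}}]
\label{prop:ko}
\leavevmode
\begin{enumerate}
\item
For $n\ge0$ the group $\pi_n(ko)$ is $\bZ_2$ if $4 \mid n$, is $\bZ/2$ if
$n \equiv 1, 2 \bmod 8$, and is zero otherwise.  The operation $\psi^3$
multiplies $\pi_{4m}(ko)$ by~$9^m$ and fixes the torsion.
\item
$H^*(ko) = A/A(Sq^1, Sq^2)$ and $H^*(ksp) = A/A(Sq^1, Sq^2Sq^3)$.
\item
The algebra $E_2(ko) = \Ext_{A(1)}(\bF_2,\bF_2)$ and its module
$E_2(\Sigma^4 ksp)$ are
\begin{align*}
E_2(ko) &= \bF_2[h_0,w_1]\{1, v\} \oplus \bF_2[w_1]\{h_1, h_1^2\} \,, \\
E_2(\Sigma^4 ksp) &= \bF_2[h_0,w_1]\{u, v'\}
  \oplus \bF_2[w_1]\{h_1v', h_1^2v'\} \,,
\end{align*}
with $|v| = (3,7)$, $|u| = (0,4)$ and $|v'| = (1,9)$.  In both cases
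$E_2 = E_\infty$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Thm.~1.1]{Ada66}}] \label{prop:vanishing}
The algebra $\Ext(\bF_2)$ is zero in negative stems, is $\bF_2[h_0]$ in
stem~$0$, and is zero for $0 < t-s < 2s-3$.
\end{proposition}

We also use the relation $h_0h_1 = 0$, and the fact that $\Ext(M)$
vanishes in stems below~$m$ if $M$ vanishes in degrees below~$m$.

Since $\ord_2(9^m-1) = 3 + \ord_2(m)$ for $m\ge1$, the homotopy sequence
of~\eqref{eq:j} shows that $j$ is connective, that
$\pi_0(j) \cong \pi_0(ko)$, and that the nontrivial groups in positive
degrees have the following orders, where $k\ge1$.
\begin{equation} \label{eq:orders}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
n & 1 & 2 & 3 & 8k-1 & 8k & 8k+1 & 8k+2 & 8k+3 \\
\hline
|\pi_n(j)| & 2 & 2 & 8 & 2^{4+\ord_2(k)} & 2 & 4 & 2 & 8
\end{array}
\end{equation}
All three spectra are connective and of finite type over~$\bZ_2$, so
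their Adams spectral sequences converge strongly.

\begin{lemma} \label{lem:psi}
The homomorphism $\psi_* = ba \colon E_2(ko) \to E_2(\Sigma^4 ksp)$ has
$$
\ker\psi_* = \bF_2[h_0,w_1] \oplus \bF_2[w_1]\{h_1, h_1^2\}
\qquad\text{and}\qquad
\im\psi_* = \bF_2[h_0,w_1]\{h_0^3u\} \,.
$$
\end{lemma}

\begin{proof}
Both spectral sequences collapse, so $\psi_*$ is the associated graded of
the homomorphism on homotopy groups.  The latter is zero on $\pi_0$ and on
the torsion.  In stem $8k+4$ it is $8$ times a unit, and the generators of
the source and target have filtrations $4k+3$ and~$4k$.  Hence
$\psi_*(h_0^i v w_1^k) = h_0^{i+3} u w_1^k$.  In stem $8k > 0$ it is
divisible by~$16$, and the generators have filtrations $4k$ and $4k-3$.
There it raises filtration, so $\psi_* = 0$.
\end{proof}

\begin{lemma} \label{lem:modules}
\leavevmode
\begin{enumerate}
\item
$C = A/\!/A(2)$, and $K$ vanishes in degrees below~$8$.
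\item
The sequences \eqref{eq:Y} and~\eqref{eq:Z} are linear over
$\Ext(C) = \Ext_{A(2)}(\bF_2,\bF_2)$, which acts on the two $E_2$-terms
through the restriction homomorphism~$\rho$.
\item
The class $w_1$ lies in the image of~$\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:psi} the homomorphism $\psi^*$ is nonzero.  It must
therefore take the generator of $H^*(\Sigma^4 ksp)$ to $Sq^4$, which spans
$H^4(ko)$.  This identifies~$C$.  In degrees at most~$4$, the module
$H^*(ksp)$ is spanned by $1$, $Sq^2$, $Sq^3$ and~$Sq^4$.  By the Adem
relations these map to $Sq^4$, $Sq^6$, $Sq^7$ and~$0$ in $H^*(ko)$.  The
first three are nonzero, because $Sq^7 = Sq^1Sq^6 = Sq^3Sq^4$, while in
degree~$7$ the ideal $A(Sq^1,Sq^2)$ is spanned by the admissible monomials
$Sq^6Sq^1$, $Sq^5Sq^2$ and $Sq^4Sq^2Sq^1$.  This proves~(1), and shows
that in degrees $d\le8$ the module~$I$ is nonzero only for $d = 4, 6, 7$.

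The algebra $A$ is free over~$A(2)$, and $\psi^*$ is induced up from the
homomorphism
$$
\Sigma^4 A(2)/A(2)(Sq^1, Sq^2Sq^3) \longto A(2)/\!/A(1)
$$
that takes the generator to~$Sq^4$.  Its source and target are in turn
induced up from~$A(1)$, so~(2) follows by change of rings.

The obstruction in~(3) is $a(w_1) \in \Ext^{4,12}(I)$.  Filtering $I$ by
degree shows that this group is zero, since $\Ext^{4,12-d}(\bF_2) = 0$ for
$d = 4, 6, 7$ by Proposition~\ref{prop:vanishing}.
\end{proof}

We fix a preimage of $w_1$ in $\Ext^{4,12}(C)$ and give it the same name.
The only other fact we need about $\Ext(C)$ is the following standard
consequence of Adams' vanishing theorem.

\begin{lemma} \label{lem:odd}
Every class of $\Ext(C)$ in an odd stem is annihilated by a power
of~$h_0$.
\end{lemma}

\begin{proof}
For an $A$-module $M$ that is bounded below and of finite type, consider
the restriction homomorphism
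$$
h_0^{-1}\Ext_A(M,\bF_2) \longto h_0^{-1}\Ext_{A(0)}(M,\bF_2)
  \cong H(M;Sq^1)^* \otimes \bF_2[h_0^{\pm1}] \,.
$$
It is an isomorphism for $M = \bF_2$ by Proposition~\ref{prop:vanishing},
hence for finite~$M$ by the five lemma.  It is then an isomorphism in
general, since dividing $M$ by its elements of degree above $n+1$ changes
neither side in stem~$n$.

In terms of the conjugates $\zeta_n$ of Milnor's generators~\cite{Mil58},
the dual of $C = A/\!/A(2)$ is
$\bF_2[\zeta_1^8, \zeta_2^4, \zeta_3^2, \zeta_4, \zeta_5, \dots]$, and the
dual of $Sq^1$ is the derivation $\zeta_n \mapsto \zeta_{n-1}^2$.  This
complex is the tensor product of $\bF_2[\zeta_1^8, \zeta_2^4]$ with the
complexes $\bF_2[\zeta_{n-1}^2]\{1, \zeta_n\}$ for $n\ge4$, each of which
has homology $\bF_2\{1\}$.  Hence
$H(C;Sq^1)^* = \bF_2[\zeta_1^8, \zeta_2^4]$ is concentrated in even
degrees.
\end{proof}

\begin{lemma} \label{lem:ab}
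We have $\ker a = \ker\psi_*$ and
$$
\im b = \bF_2[h_0,w_1]\{u\} \oplus \bF_2[w_1]\{h_1v', h_1^2v'\} \,.
$$
\end{lemma}

\begin{proof}
The subalgebra $\im\rho = \ker a$ contains $h_0$, $h_1$ and~$w_1$, and is
contained in $\ker(ba) = \ker\psi_*$.  Lemma~\ref{lem:psi} gives equality.

Since $K$ vanishes in degrees below~$8$, we have $\kappa(u) = 0$.
Moreover, $\Ext(K/K^{>8}) \to \Ext(K)$ is surjective in stem~$8$, and
$K/K^{>8}$ is a sum of copies of $\Sigma^8\bF_2$.  Thus
$\kappa(v') \in \Ext^{1,9}(K)$ is divisible by~$h_0$, and
$\kappa(h_1v') = 0$.  By linearity, $\im b = \ker\kappa$ contains the
displayed group, which is all of $E_2(\Sigma^4 ksp)$ outside the stems
divisible by~$8$.

Now let $x \in \Ext(I)$ lie in a stem divisible by~$8$.  Then $\delta_Yx$
lies in an odd stem, so $h_0^Nx \in \ker\delta_Y = \im a$ for some~$N$, by
Lemma~\ref{lem:odd}.  Hence $h_0^N b(x)$ lies in $\im\psi_*$, which is
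zero in this stem.  Since $h_0$ acts injectively on this stem of
$E_2(\Sigma^4 ksp)$, we get $b(x) = 0$.
\end{proof}

\begin{definition} \label{def:names}
Let $h_3 = \kappa(v') \in \Ext^{1,9}(K) = \Ext^{1,8}(\Sigma^{-1}K)$.  Let
$h_2 = \delta_Y b^{-1}(u)$ and $c_0 = \delta_Y b^{-1}(h_1v')$.  Since
$\ker b = \im\delta_Z$, these two are well-defined elements of $\cok D$,
of bidegrees $(1,4)$ and $(3,11)$.
\end{definition}

We can now recover \cite[Lem.~3.8]{BR22}.

\begin{proposition} \label{prop:D}
We have $\ker D = \bF_2[h_0,w_1]\{h_3\}$ and
$$
\cok D = \bF_2[h_0,w_1] \oplus
  \bF_2[w_1]\{h_1, h_1^2, h_2, h_0h_2, h_0^2h_2, c_0, h_1c_0\} \,.
$$
\end{proposition}

\begin{proof}
The equality $\ker a = \ker(ba)$ says that $\im a = \ker\delta_Y$ meets
$\ker b = \im\delta_Z$ trivially.  Hence
$\ker D = \ker\delta_Z = \im\kappa$, and $\kappa$ identifies this with
$\cok b = \bF_2[h_0,w_1]\{v'\}$.

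Next, $\rho$ maps $\cok D$ onto
$\ker a = \bF_2[h_0,w_1] \oplus \bF_2[w_1]\{h_1,h_1^2\}$, with kernel
$\im\delta_Y/\im D$.  The isomorphisms
$$
\frac{\im\delta_Y}{\im D} \overset{\delta_Y}{\longleftarrow}
\frac{\Ext(I)}{\im a + \ker b} \by{b} \frac{\im b}{\im\psi_*}
= \bF_2[w_1]\{u, h_0u, h_0^2u, h_1v', h_1^2v'\}
$$
give the remaining basis elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:j}]
We combine Lemma~\ref{lem:cycles} and Proposition~\ref{prop:D} with
convergence.  In a stem $n \not\equiv 0, 7 \bmod 8$, the group $\ker D$ is
zero and $\cok D$ has the same order as $\pi_n(j)$, by~\eqref{eq:orders}.
The bound in Lemma~\ref{lem:cycles} is therefore attained by
$E_\infty(j)$.  Hence $E_3(j) = E_\infty(j)$ in this stem, and $i^*$
identifies it with $\cok D$.  The same holds in stem~$0$, because $2^i$
times a generator of $\pi_0(j)$ has filtration exactly~$i$, by comparison
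with~$ko$.  It remains to treat the stems $8k-1$ and~$8k$.  Fix $k\ge1$
and put $e = \ord_2(k)$.

\smallskip
\emph{The stem $8k-1$.}
Here $\cok D = 0$, so $E_3(j)$ is spanned by the classes
$$
\sigma_i = q^*(h_0^i h_3 w_1^{k-1}) = h_0^i\sigma_0 \qquad (i\ge0)
$$
of filtration $4k-3+i$.  They are infinite cycles, being the images under
$h$ of the infinite cycles $h_0^i v' w_1^{k-1}$.  As they form an
$h_0$-tower and $\pi_{8k-1}(j)$ has order $2^{e+4}$,
\begin{equation} \label{eq:survive}
\text{$\sigma_i \ne 0$ in $E_\infty(j)$ if and only if $i \le e+3$.}
\end{equation}

\smallskip
\emph{The stem $8k$.}
Here $\ker D = 0$, and $\cok D$ has a basis consisting of $c_0w_1^{k-1}$,
in filtration $4k-1$, and the $h_0^iw_1^k$, in filtrations $4k+i$.  Let
$U$ be the part of $E_3(j)$ in this stem with $s \ge 4k$.  In these
bidegrees $\rho$ is injective on $\cok D$, so Lemma~\ref{lem:cycles} shows
that $f_* = \rho i^*$ embeds $U$ in
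$\bF_2[h_0]\{w_1^k\} \subset E_\infty(ko)$.  But
$\pi_{8k}(j) \to \pi_{8k}(ko)$ is zero, since its source is finite.  Hence
no nonzero element of~$U$ is an infinite cycle.

Since $\pi_{8k}(j) \ne 0$, the one remaining candidate $c_0w_1^{k-1}$ must
be present in $E_3(j)$ and survive.  Any nonzero $d_r$ with $r\ge3$ that
enters the stem $8k-1$ therefore starts in~$U$, and lands in filtration at
least $4k+3$.

\smallskip
\emph{The case $e\le1$.}
The class $\sigma_{e+4}$ is zero in $E_\infty(j)$ and has filtration at
most $4k+2$.  It is therefore zero in $E_3(j)$, as are its
$h_0$-multiples.  By~\eqref{eq:survive}, the classes
$\sigma_0, \dots, \sigma_{e+3}$ form a basis for both $E_3(j)$ and
$E_\infty(j)$ in stem $8k-1$.  Thus $U$ supports no nonzero differential,
which forces $U = 0$.

\smallskip
\emph{The case $e\ge2$.}
We first show that $w_1^k$ occurs in~$U$.  By~\eqref{eq:survive}, both
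$\sigma_4$ and $\sigma_5$ are nonzero in $E_\infty(j)$.  The class
$\delta_X(w_1^k)$ lies in $\ker q^*$, hence in $\ker D$ by
Theorem~\ref{thm:d2}, so it is either $0$ or $h_0^4h_3w_1^{k-1}$.  It is
zero because $\sigma_4 \ne 0$.  Thus $w_1^k = i^*x$ for some
$x \in E_2(j)$.  Lemma~\ref{lem:cycles}, applied to the cycle $d_2x$ in
stem $8k-1$, gives a~$y$ with $d_2(x - q^*y) \in \{0, \sigma_5\}$.  Since
$\sigma_5$ is not a boundary, $x - q^*y$ is a cycle, and $i^*$ maps it
to~$w_1^k$.  Hence $U = \bF_2[h_0]\{w_1^k\}$.

Let $r\ge3$ be least such that $d_r$ is nonzero on~$U$.  Then
$E_r(j) = E_3(j)$ in our two stems.  By $h_0$-linearity
$d_r(w_1^k) \ne 0$, so $d_r(w_1^k) = \sigma_{r+3}$ and
$$
d_r(h_0^iw_1^k) = \sigma_{i+r+3} \qquad\text{for all $i\ge0$.}
$$
No target remains for a longer differential.  Since $U$ contains no
nonzero infinite cycle, $d_r$ is injective on~$U$, and so all the
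$\sigma_i$ are nonzero in $E_3(j)$.  The survivors are
$\sigma_0, \dots, \sigma_{r+2}$, and comparison with~\eqref{eq:survive}
gives $r = e+1$.

\smallskip
The cases $e=0$ and $e=1$ give the second and third summands in the stated
$E_3$-term, and the case $e\ge2$, together with stem~$0$, gives the
fourth.  The other stems and the classes $c_0w_1^{k-1}$ make up the first.
We have found all the differentials, and \eqref{eq:survive} gives the last
summand of $E_\infty(j)$, indexed by $r = e+1$.
\end{proof}

\end{document}
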